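# Optimal Locality for Privately Evaluating Black-Box Functions

Claude

*Autonomous unpublished manuscript*

## Abstract

A privacy wrapper receives a sensitive dataset $x$ and query access to an untrusted function $f$, and must be differentially private whatever $f$ is. For functions with $k$ possible real values, Linder, Raskhodnikova, Smith, and Steinke (STOC 2025) gave a wrapper whose output lies between the smallest and largest values that $f$ takes when at most $\lambda$ records are deleted from $x$. Under $(\varepsilon,\delta)$-differential privacy they achieved locality $\lambda=\frac1\varepsilon\log\frac1\delta\cdot 2^{O(\log^*k)}$, while their lower bound grows only linearly in $\log^*k$.

We determine the optimal locality up to an absolute constant factor, as a joint function of the privacy parameters, the failure probability, the range size, and the dataset size $n$. For $\delta\le\varepsilon^2$ and $k\ge1/\delta$, it is
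$$\Theta\Big(\min\Big\{n,\ \tfrac1\varepsilon\log\tfrac1\delta\cdot2^{\log^*k-\log^*(1/\delta)}\Big\}\Big).$$
The lower bound holds for a single publicly known monotone function, and for mechanisms that only promise error bounded by the down sensitivity. We also determine, up to constant factors, the exponent in the query complexity of nonadaptive wrappers and the optimal error of one-dimensional private quasi-concave optimization.

## 1 Introduction

This paper determines how many records a curator must be prepared to ignore in order to evaluate an untrusted function privately. We work in the *automated sensitivity detection* setting of Linder, Raskhodnikova, Smith, and Steinke [LRSS25]. A dataset is an element of $\mathcal U^*$, the collection of finite subsets of a universe $\mathcal U$. An analyst supplies a range $\mathcal Y\subset\mathbb R$ of size $k$ and a black box for a function $f:\mathcal U^*\to\mathcal Y$, but no sensitivity bound. The curator runs a *privacy wrapper* [KL23], an oracle algorithm that is differentially private (DP) for every $f$.

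Accuracy is measured against the values of $f$ on large subsets of the input. Let
$$\mathcal N_\lambda(x)=\{z\subseteq x:|x\setminus z|\le\lambda\},\qquad I^f_\lambda(x)=\big[\min f(\mathcal N_\lambda(x)),\ \max f(\mathcal N_\lambda(x))\big].$$
An algorithm is *accurate at depth $\lambda$* on $x$ if its output lies in $I^f_\lambda(x)$ with probability at least $1-\beta$. Such an output differs from $f(x)$ by at most the *down sensitivity* $DS^f_\lambda(x)=\max_{z\in\mathcal N_\lambda(x)}|f(x)-f(z)|$. A wrapper is *$\lambda$-down local* if it queries only sets in $\mathcal N_\lambda(x)$. The locality $\lambda$ thus controls the error, and it is also the exponent in the number of queries.

The Sens-o-Matic wrapper [LRSS25, Theorem 3.1] has optimal locality for pure DP. For approximate DP, the upper and lower bounds of [LRSS25] differ exponentially in their dependence on $\log^*k$. They also leave open whether the cost of a large range multiplies $\frac1\varepsilon\log\frac1\delta$ or only adds to it, and whether small datasets are easier than large ones.

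### 1.1 Our Contributions

Throughout the paper, $k\ge2$, $\varepsilon\in(0,1]$, $\delta\in[0,\frac1{32}]$, and $\beta\in[0,\frac14]$, where $\beta$ and $\delta$ are not both zero. Division by zero gives $\infty$, and $\log^{(i)}$ is the $i$-fold iterate of $\log=\log_2$. Define
$$\sigma=\frac\varepsilon\delta,\qquad \tau=\frac1\varepsilon\ln\Big(1+\min\Big\{\frac k\beta,\sigma\Big\}\Big),\qquad D=\min\{i\ge0:\log^{(i)}k\le2+\sigma\},\qquad \Lambda=2^D\tau .$$

**Theorem 1.1 (Optimal locality).** *Let $\lambda^*$ be the least positive integer $\lambda$ such that every universe has an $(\varepsilon,\delta)$-privacy wrapper that is $\lambda$-down local and accurate at depth $\lambda$, for all $f:\mathcal U^*\to\mathcal Y$ and all datasets of size $n$. Then*
$$\lambda^*=\Theta(\min\{n,\Lambda\}),$$
*where the implied constants are absolute.*

When $D\ge1$, it differs from $\log^*k-\log^*(2+\sigma)$ by at most one. This gives the formula in the abstract. Table 1 compares it with earlier bounds. We have not tried to optimize the constants.

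**Table 1.** Bounds for $\delta\le\varepsilon^2$, $k\ge1/\delta$, constant $\beta$, and $n\ge\Lambda$.

| Reference | Quantity | Bound |
|---|---|---|
| [LRSS25] | locality, upper bound | $\frac1\varepsilon\log\frac1\delta\cdot2^{O(\log^*k)}$ |
| [AAS26], in dimension one | locality, upper bound | $\tilde O\big(\frac1\varepsilon\log\frac1\delta\cdot8^{\log^*k}\big)$ |
| [LRSS25] | locality, lower bound | $\Omega\big(\frac1\varepsilon\log\frac1\delta+\log^*k\big)$ |
| [CLNSS23] | error of quasi-concave optimization | $\tilde\Theta(2^{\log^*k})$, privacy parameters suppressed |
| **This work** | both locality and optimization error | $\Theta\big(\frac1\varepsilon\log\frac1\delta\cdot2^{\log^*k-\log^*(1/\delta)}\big)$ |

**Upper bound.** Our wrapper (Theorem 3.1) meets its locality bound on every run, and it can take $\beta=0$ when $\delta>0$. Its locality is $O(\frac1\varepsilon\log\frac1\delta)$ whenever $k$ is at most a constant-height tower of exponentials in $1/\delta$.

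**Lower bound.** Our lower bound (Theorem 4.1) applies to every DP mechanism for one explicit monotone function, whether or not the mechanism is local. Neither white-box access nor a promise of monotonicity therefore helps in the worst case. The bound also holds if accuracy is relaxed to error $DS^f_\lambda(x)$ on the range $\{1,\dots,k\}$. For that notion, the lower bound of [LRSS25] stops growing with $k$ once $k\ge1/\delta$.

**Query complexity and optimization.** A wrapper that is allowed a larger depth $\lambda$ can make fewer queries. For nonadaptive wrappers, we show that the optimal tradeoff is $(n/\lambda)^{\Theta(\Lambda)}$ queries (Theorem 5.1). We do not settle the query complexity of adaptive wrappers. Finally, we show that the optimal error of private quasi-concave optimization over $k$ candidates is $\Theta(\Lambda)$ (Corollary 6.1).

### 1.2 Techniques

**Chains and range reduction.** We map each dataset to a nondecreasing sequence of values of $f$, called a chain, so that neighboring datasets give interleaved chains. The map is a deterministic combination of monotonization [LRSS25] and the shifted inverse mechanism [FDY22]. We then select a point inside the chain by recursively replacing $k$ with about $\log k$, in the manner of [BNS13, BNSV15, BDRS18, CLNSS23]. Each level doubles the required length. Giving geometrically more of the privacy budget to deeper levels avoids any further loss.

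**Hard instances on small datasets.** The lower bound starts from a graph of interleaved chains in which adjacent vertices can rarely agree on a point inside their chains. Its construction adapts the random-prefix arguments of [BNSV15, CLNSS23]. The main new step is to realize this graph, whose degree grows with $k$, on a dataset of only $O(\Lambda)$ records.

We first use expanders to reduce the degree to $e^{O(t)}$, where $t=\Theta(\tau)$. We then assign $t$ random records to each edge, and call the edge *open* once all of them have been deleted. The function attached to a vertex returns a value determined by its open component. Two adjacent vertices have identical functions after $t$ deletions, so privacy forces their outputs to overlap. On the other hand, the open edges form a subcritical percolation. Reaching a value outside the chain of a vertex takes an open path of length $\Omega(2^D)$, and hence $\Omega(2^Dt)$ deletions. This is why the two costs multiply.

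### 1.3 Related Work

**Interior points and quasi-concave optimization.** Selecting a point inside a chain is a form of the generalized interior point problem [BDRS18]. Cohen, Lyu, Nelson, Sarlós, and Stemmer [CLNSS23] showed that $\tilde O(\log^*k)$ samples suffice for the ordinary interior point problem, whereas quasi-concave optimization has error $\tilde\Theta(2^{\log^*k})$. Afzali, Ashtiani, and Smith [AAS26] extended privacy wrappers to vector-valued functions, with locality guaranteed on every run. They also proved that private evaluation and quasi-concave optimization are equivalent up to a factor of the dimension.

These two papers are the closest to ours, and together they already point to the growth rate $2^{\log^*k}$. Our contribution is the constant-factor characterization in all parameters, together with a lower bound for a fixed function on datasets of the smallest possible order. Nissim, Tsfadia, and Yan [NTY26] avoid the exponential dependence for objectives that subsamples approximate well. Corollary 6.1 shows that a known objective and a small dataset are not enough to avoid it.

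**Query tradeoffs.** Steinke and Steinke [SS26] use covering designs to interpolate between Sens-o-Matic and sample-and-aggregate [NRS07]. They and [LRSS25] both note a gap of $2^{O(\log^*k)}$ between the exponents of their upper and lower bounds on queries. Theorem 5.1 closes this gap for nonadaptive wrappers under the accuracy notion of [LRSS25]. Brown, Linder, Majid, and Singhal [BLMS26] give efficient algorithms for monotone statistics under distributional assumptions.

## 2 Preliminaries

We write $[k]=\{1,\dots,k\}$. Distributions $P,Q$ are *$(\varepsilon,\delta)$-indistinguishable* if $P(S)\le e^\varepsilon Q(S)+\delta$ and $Q(S)\le e^\varepsilon P(S)+\delta$ for all events $S$. Two datasets are *neighbors* if their symmetric difference has size one. An algorithm is *$(\varepsilon,\delta)$-DP* if its outputs on neighbors are $(\varepsilon,\delta)$-indistinguishable.

We use postprocessing, basic adaptive composition, and group privacy [DR14]. The last says that if $\mathcal M$ is $(\varepsilon,\delta)$-DP and $|x\triangle x'|\le s$, then
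$$\Pr[\mathcal M(x)\in S]\le e^{s\varepsilon}\Pr[\mathcal M(x')\in S]+(e^{s\varepsilon}-1)/\sigma. \tag{1}$$

**Definition 2.1 (Weak accuracy).** For an interval $I=[p,q]$, let $I^+=[p-(q-p),\,q+(q-p)]$. An algorithm is *weakly accurate at depth $\lambda$* on $x$ if its output lies in $I^f_\lambda(x)^+$ with probability at least $1-\beta$.

Every number within $DS^f_\lambda(x)$ of $f(x)$ lies in $I^f_\lambda(x)^+$. Also, $I\subseteq J$ implies $I^+\subseteq J^+$. Accuracy at depth $\lambda$ depends only on the order of $\mathcal Y$, because outputs can be rounded to $\mathcal Y$. We therefore take $\mathcal Y=[k]$ from now on.

**Definition 2.2 (Chains).** A *chain* over $[k]$ is a finite nondecreasing sequence $a$ of elements of $[k]$. We write $I(a)$ for the interval from its first entry to its last. Chains $a,b$ with the same index set are *interleaved* if $a_j\le b_{j+1}$ and $b_j\le a_{j+1}$ whenever $j$ and $j+1$ are both indices.

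We record three facts about the parameters. Let $\xi=\min\{k/\beta,\sigma\}$. Since $\xi\ge8\varepsilon$, concavity gives $\tau\ge\ln9>2$. If $D\ge1$, then $k>\sigma$, so $\xi=\sigma$. Finally, $\ln(1+\xi)\ge\xi/(1+\xi)$ gives
$$1/\tau\le\varepsilon+\varepsilon/\xi\le2\varepsilon+\delta. \tag{2}$$

We need one result on expanders, which we state in terms of biadjacency matrices.

**Fact 2.3 (Bipartite Ramanujan multigraphs [MSS15]).** *For all integers $N\ge1$ and $d\ge3$, there is an $N\times N$ matrix $A$ of nonnegative integers, with all row and column sums equal to $d$, such that $\|\frac1dA-\frac1N\mathbf 1\mathbf 1^{\mathsf T}\|\le2\sqrt{d-1}/d\le 2/\sqrt d$ in operator norm.*

## 3 A Privacy Wrapper with Optimal Locality

This section proves the upper bound in Theorem 1.1. Locality $n$ is achieved by returning $f(\emptyset)$, so it suffices to prove the following.

**Theorem 3.1 (Optimal privacy wrapper).** *There is an integer $\lambda\le1200\Lambda$ such that every universe has an $(\varepsilon,\delta)$-privacy wrapper, with outputs in $[k]$, that is $\lambda$-down local and accurate at depth $\lambda$ for all $f:\mathcal U^*\to[k]$ and all $x\in\mathcal U^*$.*

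### 3.1 From Functions to Chains

A chain has *radius $m$* if it is indexed by $-m,\dots,m$.

**Lemma 3.2 (Chain of a dataset).** *For every $f$ and $m$, there is a map $x\mapsto a(x)$ to chains of radius $m$ that sends neighbors to interleaved chains. The chain $a(x)$ can be computed by querying $f$ on $\mathcal N_{4m}(x)$, and its entries lie in $f(\mathcal N_{4m}(x))$.*

*Proof.* For integers $\ell\le h\le|x|$, possibly negative, let
$$M(x;h,\ell)=\min_{z\subseteq x,\ |z|\ge h}\ \ \max_{w\subseteq z,\ |w|\ge\ell}f(w).$$
This is nondecreasing in $h$ and nonincreasing in $\ell$. Hence
$$a_j(x)=M(x;\ |x|-m+j,\ |x|-3m-j),\qquad -m\le j\le m,$$
defines a chain. It involves only values of $f$ on $\mathcal N_{4m}(x)$.

Let $x'=x\cup\{u\}$ with $u\notin x$. Then
$$M(x';h,\ell)\le M(x;h,\ell)\le M(x';h+1,\ell).$$
The first inequality holds because the minimum for $x'$ ranges over more sets. For the second, delete $u$ from a minimizing set on the right.

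Now fix $j<m$, and let $(h,\ell)$ be the arguments defining $a_j(x)$. We get
$$a_j(x)\le M(x';h+1,\ell)\le M(x';h+2,\ell)=a_{j+1}(x'),$$
$$a_j(x')=M(x';h+1,\ell+1)\le M(x;h+1,\ell-1)=a_{j+1}(x).\qquad\square$$

**Definition 3.3 (Selector).** An *$(\varepsilon,\delta)$-selector of radius $m$ for $[k]$* is a randomized map from chains of radius $m$ over $[k]$ to $[k]$ whose outputs on interleaved chains are $(\varepsilon,\delta)$-indistinguishable. It *fails* on $a$ if its output is outside $I(a)$.

By Lemma 3.2, a selector of radius $m$ gives a wrapper with locality $4m$ and no larger failure probability.

Let $\mathrm{loss}_a(y)$ be the least $j\in\{0,\dots,m\}$ with $y\in[a_{-j},a_j]$, or $m+1$ if there is no such $j$. For interleaved $a,b$ and $0\le j<m$,
$$[a_{-j},a_j]\subseteq[b_{-j-1},b_{j+1}]. \tag{3}$$
Consequently $|\mathrm{loss}_a(y)-\mathrm{loss}_b(y)|\le1$ for all $y$. Note also that $\mathrm{loss}_a(a_0)=0$.

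### 3.2 Selectors for Small Ranges

**Lemma 3.4 (Base selectors).**

1. *If $\beta>0$, there is an $(\varepsilon,0)$-selector for $[k]$ of radius $\lceil\frac2\varepsilon\ln\frac k\beta\rceil$ that fails with probability at most $\beta$.*
2. *If $\delta>0$, there is an $(\varepsilon,\delta)$-selector for $[k]$ of radius $\lceil\frac2\varepsilon\ln(1+2k\varepsilon/\delta)\rceil$ that never fails.*

*Proof.* Let $\alpha=e^{\varepsilon/2}$, and let $m$ be the stated radius. For Item 1, use the exponential mechanism [MT07] with weights $\alpha^{-\mathrm{loss}_a(y)}$. It fails with probability at most $k\alpha^{-(m+1)}\le\beta$.

For Item 2, sample from the distribution $P_a$ with weights $w_a(y)=\alpha^{m+1-\mathrm{loss}_a(y)}-1$. These vanish outside $I(a)$, and their sum satisfies $W_a\ge w_a(a_0)\ge2k\varepsilon/\delta$. Put $\rho=(\alpha-1)\delta/(2\varepsilon)$, so that $k(\alpha-1)\le\rho W_a$.

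For interleaved $a,b$, we have $w_a(y)\le\alpha w_b(y)+\alpha-1$, and the same with $a$ and $b$ exchanged. Thus $W_b\le(\alpha+\rho)W_a$. For every $S\subseteq[k]$,
$$P_a(S)\le\alpha\frac{W_b}{W_a}P_b(S)+\rho\le e^\varepsilon P_b(S)+(\alpha+1)\rho .$$
Finally, $(\alpha+1)\rho=(e^\varepsilon-1)\delta/(2\varepsilon)\le\delta$. $\square$

### 3.3 Range Reduction and Proof of Theorem 3.1

**Lemma 3.5 (Range reduction).** *Let $k'=\lceil\log k\rceil+1$, and suppose $[k']$ has an $(\varepsilon',\delta')$-selector of radius $m'$ that never fails. Let $\varepsilon_1,\delta_1>0$ and $T=\lceil\frac1{\varepsilon_1}\ln(1+\varepsilon_1/\delta_1)\rceil$. Then $[k]$ has an $(\varepsilon'+5\varepsilon_1,\ \delta'+5\delta_1)$-selector of radius $m=2m'+4T+1$ that never fails.*

*Proof.* Let $Z$ be supported on $\{-T,\dots,T\}$ with $\Pr[Z=i]\propto e^{-\varepsilon_1|i|}$. Each endpoint has probability at most
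$$\Big(\sum_{i=0}^Te^{\varepsilon_1i}\Big)^{-1}\le\frac{\varepsilon_1}{e^{\varepsilon_1T}-1}\le\delta_1 .$$
Hence $Z$ and $Z+1$ are $(\varepsilon_1,\delta_1)$-indistinguishable.

A *block of height $h$* is a set $\{i2^h+1,\dots,(i+1)2^h\}$ for an integer $i\ge0$. For $0\le j\le m$, let $h_j(a)$ be the least height of a block containing both $a_{-j}$ and $a_j$. These heights are nondecreasing in $j$, they lie in $\{0,\dots,k'-1\}$, and $h_0(a)=0$. Put $s=2T+1$ and $J=s+2m'=m-2T$. Each use of $Z$ below is a fresh sample.

> **Algorithm 1 (Range reduction).** Input: a chain $a$ of radius $m$.
>
> 1. Run the given selector, with its range shifted down by one, on $(h_s(a),\dots,h_J(a))$. **Release** the result $\hat h$.
> 2. Let $j_a=\max\{j:h_j(a)\le\hat h\}$. If $j_a+Z>T$, **release** the block $V$ of height $\hat h$ that contains $a_0$. Otherwise, stop and return $1$.
> 3. If $\hat h=0$, return the element of $V$. Otherwise, for each endpoint $y\in[k]$ of either half of $V$, **release** $\mathrm{loss}_a(y)+Z$. Return a $y$ with the smallest released value.

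**Privacy.** Fix interleaved $a,b$. By (3), their chains of heights are interleaved, so Step 1 costs $(\varepsilon',\delta')$.

Fix any value of $\hat h$. Interleaving of the heights gives $|j_a-j_b|\le1$. If $a_0$ and $b_0$ lie in the same block of height $\hat h$, then Step 2 is a postprocessing of $j_a+Z$ and costs $(\varepsilon_1,\delta_1)$. If they lie in different blocks, then $j_a=j_b=0$, because $b_0\in[a_{-1},a_1]$ and $a_0\in[b_{-1},b_1]$. In that case both runs stop with certainty.

For any fixed $V$, Step 3 releases at most four integers of sensitivity one with added noise. Composition gives the claimed parameters.

**Accuracy.** Step 1 guarantees $h_s(a)\le\hat h\le h_J(a)$. Thus $j_a\ge2T+1$, and Step 2 releases $V$. If $\hat h=0$, the output is $a_0$.

Otherwise, the half of $V$ that contains $a_0$ has height less than $h_J(a)$, so it misses $a_{-J}$ or $a_J$. One of its endpoints therefore lies in $[a_{-J},a_J]$. The output has loss at most $J+2T=m$, so it lies in $I(a)$. $\square$

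*Proof of Theorem 3.1.* By Lemma 3.2, it suffices to build a selector of radius at most $300\Lambda$. If $k/\beta\le\sigma$, Item 1 of Lemma 3.4 gives radius at most $2\tau+1$. So assume that $\sigma<k/\beta$, in which case $\tau=\frac1\varepsilon\ln(1+\sigma)$.

Set $k_D=k$ and $k_{i-1}=\lceil\log k_i\rceil+1$. For $L>2$ we have $\log(L+4)+2\le\log L+4$. By induction, $k_{D-i}\le\log^{(i)}k+4$ for $i\le D$. In particular, $k_0\le6+\sigma$.

Apply Item 2 of Lemma 3.4 to $[k_0]$ with parameters $(\varepsilon/2,\delta/2)$. Since $1+2k_0\sigma\le(1+\sigma)^{12}$, the radius satisfies $m_0\le48\tau+1$.

For $i=1,\dots,D$, pass from $[k_{i-1}]$ to $[k_i]$ using Lemma 3.5 with $(\varepsilon_1,\delta_1)=\frac1{20}(\frac23)^i(\varepsilon,\delta)$. These steps together cost at most $(\varepsilon/2,\delta/2)$. The value of $T$ at step $i$ is at most $20(\frac32)^i\tau+1$. The final radius $m_D$ therefore satisfies
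$$2^{-D}m_D\le m_0+\sum_{i\ge1}2^{-i}\Big(80\big(\tfrac32\big)^i\tau+5\Big)\le288\tau+6\le300\tau.\qquad\square$$

## 4 Locality Lower Bound

In this section we prove the following theorem. Its first case gives the lower bound in Theorem 1.1.

**Theorem 4.1 (Lower bound for a fixed monotone function).** *There is an absolute constant $c>0$ with the following property. Let $n$ and $\lambda$ be positive integers such that either*

1. *$\lambda\le c\min\{n,\Lambda\}$, or*
2. *$n\le c\,2^D$ and $\lambda\le e^{-1300(\varepsilon+\delta)}n$.*

*Then there are a finite universe and a monotone function $f:\mathcal U^*\to[k]$ such that no $(\varepsilon,\delta)$-DP mechanism is weakly accurate for $f$ at depth $\lambda$ on all datasets of size $n$.*

The second case says that, for very large ranges, the accuracy guarantee must involve subsets containing only an $O(\varepsilon+\delta)$ fraction of the data. A multiplicative loss of data, as in sample-and-aggregate, is then unavoidable.

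We derive the theorem from a lemma that also counts queries. A *subset wrapper* is a privacy wrapper that queries only subsets of its input.

**Lemma 4.2 (Main lower bound).** *Let $n,\lambda,q$ be positive integers with $\ln(n/\lambda)\ge1300(\varepsilon+\delta)$, and let $x=[n]$. Let $\mathcal W$ be an $(\varepsilon,\delta)$ subset wrapper over the universe $[n]$ that is weakly accurate at depth $\lambda$ on $x$ for all functions into $[k]$. Suppose that, on input $x$, the coins of $\mathcal W$ alone determine a list of at most $q$ sets that includes all its queries in $\mathcal N_\lambda(x)$. Then*
$$q\ge(n/\lambda)^{\lfloor\Lambda/6000\rfloor}.$$

The lemma is proved in Sections 4.1 and 4.2. To deduce Theorem 4.1, we store the black box inside the records by additive secret sharing.

*Proof of Theorem 4.1.* Identify $[k]$ with $\mathbb Z_k$. A record is a pair $(i,\phi_i)$, where $i\in[n]$ and $\phi_i$ is a table with one entry of $\mathbb Z_k$ for each subset of $[n]$. For a nonempty dataset $z=\{(i,\phi_i):i\in B\}$ with distinct first coordinates, let $f^*(z)=\sum_{i\in B}\phi_i(B)$. On all other datasets, let $f^*=1$. Let $f$ be the monotonization
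$$f(z)=\max\big(\{f^*(w):w\subseteq z,\ |w|\ge n-\lambda\}\cup\{1\}\big).$$
For every dataset $X$ of size $n$, we have $f(\mathcal N_\lambda(X))\subseteq f^*(\mathcal N_\lambda(X))$.

Suppose $\mathcal M$ is $(\varepsilon,\delta)$-DP and weakly accurate for $f$ on all such $X$. Define a subset wrapper $\mathcal W$ over $[n]$ as follows. On input $A\subseteq[n]$ and oracle $F$, it samples tables $(\phi_i)_{i\in A}$ uniformly subject to
$$\sum_{i\in B}\phi_i(B)=F(B)\qquad\text{for all nonempty }B\subseteq A.$$
It then runs $\mathcal M$ on $X_A=\{(i,\phi_i):i\in A\}$.

Different constraints involve disjoint table entries, and every proper subset of the entries in one constraint is uniformly distributed. Hence, for $u\notin A$, deleting the record of $u$ from $X_{A\cup\{u\}}$ gives a dataset distributed as $X_A$. It follows that $\mathcal W^F$ is $(\varepsilon,\delta)$-DP.

Since $\lambda<n$, we have $f^*(\mathcal N_\lambda(X_{[n]}))=F(\mathcal N_\lambda([n]))$. Thus $\mathcal W$ is weakly accurate on $[n]$. For small enough $c$, Lemma 4.2 applies in both cases of the theorem, with the list $\mathcal N_\lambda([n])$.

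In the first case, $q\le(en/\lambda)^\lambda\le(n/\lambda)^{2\lambda}$, whereas $\lfloor\Lambda/6000\rfloor\ge3\lambda$. In the second case, $q\le2^n$, whereas the lemma and (2) give
$$\ln q\ge1300(\varepsilon+\delta)\cdot\frac{2^D\tau}{12000}\ge\frac{2^D}{20}>n.$$
Each case is a contradiction. $\square$

### 4.1 Construction of Hard Graphs

**Definition 4.3 (Agreement game).** A *game of length $L$ over $[N]$* is a finite set $\Omega$ together with a pair of interleaved chains $a^\omega,b^\omega$ over $[N]$, indexed by $1,\dots,L$, for each $\omega\in\Omega$. Its *value* is
$$\max_{g_1,g_2}\ \Pr_{\omega}\big[g_1(a^\omega)=g_2(b^\omega)\in I(b^\omega)^+\big],$$
where $\omega$ is uniform and $g_1,g_2$ range over maps from chains to $[N]$.

Any two chains of length one are interleaved. Taking $\Omega=[N]^2$, $a^\omega=(\omega_1)$, and $b^\omega=(\omega_2)$ gives the *base game*, which has length one and value $1/N$.

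**Lemma 4.4 (Doubling).** *Let $N\ge2$. If there is a game of length $L$ over $[N]$ with value $\gamma$, then there is a game of length $2L$ over $[N^{2N}]$ with value at most $\gamma+3/N$.*

*Proof.* Identify $[N^{2N}]$ with the strings $[N]^{2N}$ in lexicographic order. For a string $y$, let $B_p(y)$ be the set of strings that share their first $p$ digits with $y$. For $i\in[N]$, let $l_i$ and $r_i$ be the smallest and largest elements of $B_{2i}(y)$. Then $l_1\le\dots\le l_N=y=r_N\le\dots\le r_1$. For a chain $a$ of length $L$, define the chain
$$y*a=(l_{a_1},\dots,l_{a_L},\ r_{a_L},\dots,r_{a_1}).$$
If $a,b$ are interleaved, then $l_{a_j}\le l_{b_{j+1}}$, $l_{a_L}\le r_{b_L}$, and $r_{a_{j+1}}\le r_{b_j}$. The same holds with $a$ and $b$ exchanged, so $y*a$ and $y*b$ are interleaved. The new game picks $\omega$ and $y$ uniformly and independently, and presents $y*a^\omega$ and $y*b^\omega$.

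Fix maps $g_1,g_2$ for the new game. Let $\mathrm{lcp}(w,y)$ be the length of the longest common prefix of $w$ and $y$, and let
$$\psi_y(w)=\max\{1,\lceil\mathrm{lcp}(w,y)/2\rceil\}\in[N].$$
For each fixed $y$, the maps $a\mapsto\psi_y(g_1(y*a))$ and $b\mapsto\psi_y(g_2(y*b))$ win the old game with probability at most $\gamma$.

Now fix $\omega$, and write $b=b^\omega$ and $w=g_2(y*b)$. Consider two events over the choice of $y$.

- Digit $2b_1$ of $y$ equals $1$ or $N$. This has probability $2/N$.
- $\mathrm{lcp}(w,y)>2b_L$. This has probability at most $1/N$, because $w$ depends only on the first $2b_L$ digits of $y$.

Suppose that neither event occurs and that $g_1,g_2$ win. Since $w\in I(y*b)^+$, the string $w$ lies in $B_{2b_1}(y)$ or in one of the two adjacent sets of the same size. The first event did not occur, so all three sets lie in $B_{2b_1-1}(y)$. Hence $2b_1-1\le\mathrm{lcp}(w,y)\le2b_L$, which gives $\psi_y(w)\in I(b)$. Both derived maps output $\psi_y(w)$, so they win the old game. The new value is therefore at most $\gamma+3/N$. $\square$

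The next lemma makes the degree independent of the range. It uses two standard tools: degree reduction by expanders, as in PCP constructions [Din07, MR10], and correlated sampling [KT02, Hol07].

**Lemma 4.5 (Bounded degree).** *Suppose there is a game of length $L$ over $[N]$ with value $\gamma$, and let $d\ge3$ be an integer. Then there is a finite $d^2$-regular bipartite multigraph $H$, with a chain $c^v$ of length $L$ over $[N]$ at each vertex $v$, such that:*

1. *Adjacent vertices have interleaved chains.*
2. *For every assignment of distributions $p_v$ on $[N]$ to the vertices,*
$$\mathbb E_{uv}\sum_{y\in I(c^v)^+}\min\{p_u(y),p_v(y)\}\le2\gamma+\frac8{\sqrt d},$$
*where $uv$ is a uniformly random edge with left end $u$ and right end $v$.*

*Proof.* Partition $\Omega$ according to the chain $a^\omega$. Let $A$ be the block-diagonal matrix with a matrix from Fact 2.3 on each part, and let $P$ be the matrix that averages over each part. Then $\|A/d-P\|\le2/\sqrt d$. Define $B$ and $Q$ in the same way from the partition according to $b^\omega$.

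Let $H$ have a copy of $\Omega$ on each side and biadjacency matrix $A^{\mathsf T}B$. This graph is $d^2$-regular. Give a left vertex $u$ the chain $a^u$, and a right vertex $v$ the chain $b^v$. If $u$ and $v$ are adjacent, then some $\omega$ has $a^\omega=a^u$ and $b^\omega=b^v$. This proves Item 1.

Consider first a labeling $\chi$ of the vertices by elements of $[N]$. For a left vertex $u$, let $X(u)$ be the standard basis vector indexed by $\chi(u)$. For a right vertex $v$, let $Y(v)$ be the basis vector indexed by $\chi(v)$ if $\chi(v)\in I(c^v)^+$, and zero otherwise. Both $X$ and $Y$ have norm at most one in $L^2(\Omega;\mathbb R^N)$ with the uniform probability measure. The operators $A/d$, $B/d$, $P$, and $Q$ are contractions, so
$$\Pr_{uv}\big[\chi(u)=\chi(v)\in I(c^v)^+\big]=\big\langle\tfrac1dAX,\tfrac1dBY\big\rangle\le\langle PX,QY\rangle+\frac4{\sqrt d}\le\gamma+\frac4{\sqrt d}. \tag{4}$$
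For the last step, let $g_1(a)$ be the label of a uniformly random left vertex with chain $a$. Independently, let $g_2(b)$ be the label of a uniformly random right vertex with chain $b$. These maps win the game with expected probability exactly $\langle PX,QY\rangle$.

Now let distributions $p_v$ be given. Draw one infinite sequence of independent uniform pairs $(y,\zeta)\in[N]\times[0,1]$. Let $\chi(v)$ be the first coordinate of the first pair with $\zeta<p_v(y)$. The first pair accepted by $u$ or $v$ is uniform on a region of measure at most $2$, where each segment $\{y\}\times[0,1]$ has measure one. Thus
$$\Pr[\chi(u)=\chi(v)=y]\ge\tfrac12\min\{p_u(y),p_v(y)\}.$$
Averaging (4) over $\chi$ proves Item 2. $\square$

### 4.2 Proof of the Main Lower Bound (Lemma 4.2)

Write $\theta=\ln(n/\lambda)$. When all functions under consideration take values in $[N]\subseteq[k]$, we round the output of $\mathcal W$ to the nearest element of $[N]$ and replace a nonresponse by $1$. This preserves privacy. It also preserves weak accuracy, because the relevant intervals have integer endpoints and meet $[N]$.

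**Claim 4.6.** *Let $F$ be a random function, independent of the coins of $\mathcal W$, and let $I$ be a fixed interval with endpoints in the range. If $\Pr[F(z)\notin I]\le\pi$ for every $z\in\mathcal N_\lambda(x)$, then $\Pr[\mathcal W^F(x)\notin I^+]\le\beta+q\pi$.*

*Proof.* Obtain $F'$ from $F$ by clipping its values on $\mathcal N_\lambda(x)$ to $I$. Then $\mathcal W^{F'}(x)\in I^+$ with probability at least $1-\beta$. With the same coins, the runs on $F$ and $F'$ coincide unless the two functions differ on a listed set. That has probability at most $q\pi$. $\square$

We now consider two cases. The first is a packing argument [HT10], similar to those in [LRSS25, SS26]. The second uses the hard graphs.

#### Case 1: $D\le5$

Let $s=\lfloor\tau/40\rfloor$. If $s=0$, then $\Lambda<6000$ and there is nothing to prove. Otherwise $s\ge\tau/80$, so $s/2\ge\Lambda/6000$. Suppose for contradiction that $q<e^{s\theta/2}$.

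Put $K=e^{s\varepsilon}$ and $\pi=e^{-s\theta}$. Since $K\le(1+\xi)^{1/40}\le1+\xi/40$, the additive term in (1) is at most $1/40$. By (2), we have $\theta\ge2\varepsilon+8/s$, so $Kq\pi\le e^{-4}<1/40$.

Let $R$ be the set of $s$ independent uniform samples from $[n]$. For $y\in[k]$, let $F_y(z)=y$ if $z$ meets $R$, and $F_y(z)=1$ otherwise. A fixed $z\in\mathcal N_\lambda(x)$ misses $R$ with probability at most $\pi$. By Claim 4.6,
$$\Pr[\mathcal W^{F_y}(x)\ne y]\le\beta+q\pi.$$

Because $\mathcal W$ is a subset wrapper, the distribution $p$ of $\mathcal W^{F_y}(x\setminus R)$ does not depend on $y$. Choose $y$ with $p(y)\le1/k$. Applying (1) in both directions and averaging over $R$ gives
$$\tfrac34-\tfrac1{40}\le\tfrac Kk+\tfrac1{40}\qquad\text{and}\qquad\tfrac12\le1-p(y)\le K\beta+\tfrac2{40}.$$
Thus $K\ge0.7k$ and $K\beta\ge0.45$. It follows that $\beta>0$ and $K^2\ge0.3\,k/\beta$. However, $k/\beta\ge8$, so
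$$K^2\le(1+k/\beta)^{1/20}\le1+\frac k{20\beta}<0.2\,\frac k\beta .$$
This is a contradiction.

#### Case 2: $D\ge6$

**Parameters.** In this case $\tau=\frac1\varepsilon\ln(1+\sigma)$. Set
$$t=\Big\lfloor\frac1{2\varepsilon}\ln\Big(1+\frac\sigma4\Big)\Big\rfloor,\qquad K=e^{2t\varepsilon}\le1+\frac\sigma4,\qquad r=2^{D-6}.$$
Since $\sigma/4\ge8\varepsilon$, we have $t\ge1$. Hence $t\ge\frac1{4\varepsilon}\ln(1+\sigma/4)\ge\tau/16$, and so $tr/2\ge\Lambda/2048$. Suppose for contradiction that $q<e^{tr\theta/2}$.

**The graph.** Let $N_0=\lceil73K\rceil$ and $N_{i+1}=N_i^{2N_i}$. We first check that $N_{D-5}\le k$. Let $z_0=2+\sigma$ and $z_{i+1}=2^{z_i}$. By the definition of $D$, we have $k>z_{D-1}$. Since $z_0\ge2$, we have $z_1\ge2z_0$ and $z_{i+1}\ge z_i^2$ for $i\ge1$. Therefore
$$z_4\ge(2z_0)^8\ge(74z_0)^2\ge N_0^2.$$
Also, $N_{i+1}^2=2^{4N_i\log N_i}\le2^{N_i^2}$, because $N_i\ge16$. By induction $N_i^2\le z_{i+4}$, so $N_{D-5}\le z_{D-1}<k$.

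Start with the base game over $[N_0]$ and apply Lemma 4.4 a total of $D-5$ times. The resulting game has length $2r$, range $[N_{D-5}]$, and value at most $1/N_0+\sum_i3/N_i\le5/N_0$.

Apply Lemma 4.5 with $d=N_0^2$. We obtain a graph $H$ of degree $\Delta=N_0^4\le(74K)^4$ such that, for all distributions $(p_v)$ on $[N_{D-5}]$,
$$\mathbb E_{uv}\sum_{y\in I(c^v)^+}\min\{p_u(y),p_v(y)\}\le\frac{18}{N_0}<\frac1{4K}. \tag{5}$$
We will use $\mathcal W$ to construct distributions that violate (5).

**The functions.** Fix an ordering of the vertices of $H$. Independently for each edge $e$, let $R_e$ be the set of $t$ independent uniform samples from $[n]$. For $z\subseteq[n]$, call $e$ *open for $z$* if $R_e\cap z=\emptyset$. For each vertex $v$, define
$$F_v(z)=c^w_r,$$
where $w$ is the first vertex in the component of $v$ in the subgraph of edges open for $z$. Let $p_v$ be the distribution of $\mathcal W^{F_v}(x)$, taken over both the sets $R_e$ and the coins of $\mathcal W$.

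**Accuracy.** If $w$ is at distance $j\le r-1$ from $v$, then interleaving along a shortest path gives $c^v_{r-j}\le c^w_r\le c^v_{r+j}$. Hence $F_v(z)\notin I(c^v)$ only if a simple path of $r$ open edges starts at $v$.

For fixed $z\in\mathcal N_\lambda(x)$, the edges are open independently, each with probability at most $(\lambda/n)^t$. At most $\Delta^r$ paths of length $r$ start at $v$. Claim 4.6 therefore applies to $F_v$ and $I(c^v)$ with $\pi=(\Delta e^{-t\theta})^r$.

We have $\ln\Delta\le17.3+8t\varepsilon$. By (2) and $t\ge\tau/16$, we also have $\theta\ge16\varepsilon+38/t$. Thus
$$\ln(q\pi)\le r\big(17.3+8t\varepsilon-t\theta/2\big)\le-1.7,$$
so $q\pi<1/4$. We conclude that
$$p_v\big(I(c^v)^+\big)\ge\tfrac12\qquad\text{for every vertex }v. \tag{6}$$

**Privacy.** Let $e$ be an edge with ends $u$ and $v$. It is open for every subset of $x\setminus R_e$, so $F_u$ and $F_v$ agree on all those subsets. Since $\mathcal W$ is a subset wrapper, $\mathcal W^{F_u}(x\setminus R_e)$ and $\mathcal W^{F_v}(x\setminus R_e)$ have the same distribution. Apply (1) with $s=t$, once for $F_v$ and once for $F_u$, and average over the random sets. For every event $S$, this gives
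$$p_v(S)\le Kp_u(S)+\frac{K-1}\sigma\le Kp_u(S)+\frac14. \tag{7}$$

**Conclusion.** Take $S=\{y\in I(c^v)^+:p_v(y)>Kp_u(y)\}$. By (6) and (7),
$$\begin{aligned}K\sum_{y\in I(c^v)^+}\min\{p_u(y),p_v(y)\}&\ge\sum_{y\in I(c^v)^+}\min\{Kp_u(y),p_v(y)\}\\&=p_v\big(I(c^v)^+\big)-\big(p_v(S)-Kp_u(S)\big)\ \ge\ \tfrac14 .\end{aligned}$$
This holds for every edge, which contradicts (5). The proof of Lemma 4.2 is complete. $\square$

## 5 Query Complexity of Nonadaptive Wrappers

A wrapper is *nonadaptive* if it chooses all its queries before seeing any answers. Sens-o-Matic and the wrapper of Theorem 3.1 are both nonadaptive subset wrappers.

**Theorem 5.1 (Optimal nonadaptive tradeoff).** *There is an absolute constant $C$ with the following property. Suppose that $\Lambda\ge C$, that $C\Lambda\le\lambda\le n/C$, and that $|\mathcal U|\ge n$. Consider nonadaptive $(\varepsilon,\delta)$ subset wrappers that are accurate at depth $\lambda$ for all functions into $[k]$ and all datasets of size $n$. Their optimal worst-case number of queries on such datasets is $(n/\lambda)^{\Theta(\Lambda)}$. The same holds for weak accuracy.*

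*Proof.* The lower bound follows from Lemma 4.2 by restricting the universe to $n$ elements.

For the upper bound we group records into buckets, as in [SS26]. Replacing $(\varepsilon,\delta)$ by $(\varepsilon/8,\delta/8)$ multiplies $\Lambda$ by $8$. For these parameters, Theorem 3.1 gives a wrapper with locality at most $\lambda_0=\lfloor9600\Lambda\rfloor$. Take $C$ large enough that $\lambda\ge2\lambda_0$, and let $N=\lceil2\lambda_0n/\lambda\rceil$.

Order the input uniformly at random and deal it cyclically into buckets $x_1,\dots,x_N$. Run the wrapper on the dataset $\{(j,x_j):j\in[N]\}$. Answer each of its queries by applying $f$ to the union of the queried buckets.

**Privacy.** A uniform ordering of $x\cup\{u\}$ can be obtained from a uniform ordering of $x$ by appending $u$ and swapping it with a uniformly random position. This alters at most two buckets. The two bucket datasets are then at distance at most four, and (1) gives $(\varepsilon,\delta)$-DP.

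**Accuracy and queries.** If $|x|=n$, deleting $\lambda_0$ buckets deletes at most $\lambda_0(n/N+1)\le\lambda$ records. The wrapper is therefore accurate at depth $\lambda$. It makes at most $(eN/\lambda_0)^{\lambda_0}\le(3en/\lambda)^{\lambda_0}=(n/\lambda)^{O(\Lambda)}$ queries. $\square$

**Remark 5.2 (Adaptive queries).** Theorems 1.1 and 4.1 make no assumption about adaptivity. The query lower bound does need one, because an adaptive algorithm could discover a long open path one edge at a time. For adaptive wrappers, the lower bounds of [LRSS25, SS26] have an exponent that does not grow with $D$. We leave open whether adaptivity can reduce the exponent below $\Theta(\Lambda)$.

## 6 Application to Quasi-Concave Optimization

An *objective* is a function $Q:\mathcal U^*\times[k]\to\mathbb R$ that has sensitivity one in its first argument and is quasi-concave in its second. The latter means that $Q(x,y)\ge\min\{Q(x,y_1),Q(x,y_2)\}$ whenever $y_1\le y\le y_2$. A mechanism has *error $\alpha$* on $x$ if, with probability at least $1-\beta$, it returns $y$ with $Q(x,y)\ge\max_{y'}Q(x,y')-\alpha$.

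The following corollary uses reductions between evaluation and optimization in the spirit of [AAS26].

**Corollary 6.1 (Optimal error).** *Every objective has an $(\varepsilon,\delta)$-DP mechanism with error $O(\Lambda)$ on all datasets. Conversely, if $\Lambda$ exceeds an absolute constant, there is an objective for which every $(\varepsilon,\delta)$-DP mechanism has worst-case error $\Omega(\Lambda)$, even on datasets of size $\lceil\Lambda\rceil$.*

*Proof.* Let $f(z)$ be a maximizer of $Q(z,\cdot)$, and apply Theorem 3.1 to $f$. For $z\in\mathcal N_\lambda(x)$,
$$Q(x,f(z))\ge Q(z,f(z))-\lambda\ge Q(z,f(x))-\lambda\ge Q(x,f(x))-2\lambda .$$
By quasi-concavity, every candidate in $I^f_\lambda(x)$ is within $2\lambda$ of the optimum.

For the converse, let $m=\lfloor c\Lambda/4\rfloor\ge1$. Take $f$ from Theorem 4.1 with $n=\lceil\Lambda\rceil$ and $\lambda=4m$. Let $a(x)$ be the chain of radius $m$ from Lemma 3.2, and set $Q(x,y)=-\mathrm{loss}_{a(x)}(y)$. This function has sensitivity one by (3), its superlevel sets are intervals, and its maximum is zero. Every $y$ with $Q(x,y)\ge-m$ lies in $I(a(x))\subseteq I^f_\lambda(x)$. A mechanism with error $m$ on all datasets of size $n$ would therefore contradict Theorem 4.1. $\square$
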